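\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}[lemm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\0}{\mathbf{0}}
\newcommand{\la}{\lambda}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{\bf A short proof of normal approximation\\ for Gibbsian sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
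Let $W_\la$ be a sum of exponentially stabilizing scores over the points of a Gibbs process in a cube of volume $\la$. Xia and Yukich gave conditions under which $W_\la$ has volume order variance and, once standardized, lies within Kolmogorov distance $O((\ln\la)^{2d}\la^{-1/2})$ of the normal. We give a short proof of their theorems which also removes the logarithmic factors. The rate comes from Esseen's inequality and an elementary identity for conditional expectations, applied twice. The variance lower bound comes from the Cauchy--Schwarz inequality.
\end{abstract}

\section{Introduction and main results}

Many statistics of a point set $\X\subset\R^d$ can be written as $\sum_{x\in\X}\xi(x,\X)$, where the score $\xi(x,\X)$ is decided by the points near $x$. We take $\X$ to be the part of a Gibbs process $\P$ lying in $Q_\la:=[-\la^{1/d}/2,\la^{1/d}/2]^d$, and study
\[
W_\la:=\sum_{x\in\P\cap Q_\la}\xi(x,\P\cap Q_\la).
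\]

Schreiber and Yukich \cite{SY} developed the limit theory of $W_\la$ from the perfect simulation scheme of \cite{FFG}. Xia and Yukich \cite{XY} gave a criterion for $\Var W_\la$ to be of order $\la$, and a rate of normal approximation which does not presuppose this order. For the rate they truncate the scores at a range of order $\ln\la$ and estimate the error terms in a theorem of Barbour and Xia \cite{BX}, which builds on the Stein method bounds of Chen and Shao \cite{CS}. For the variance they first lose a logarithm and then recover it through a dichotomy between volume and surface order fluctuations.

Later work has widened the class of inputs. Hirsch, Otto and Svane \cite{HOS1,HOS2} combine disagreement couplings with the Palm couplings of \cite{CRX}. The Kolmogorov bound in \cite{HOS1} keeps the factor $(\ln\la)^{2d}$ and assumes sixth moments with five points inserted. Cong, Xia and Yukich \cite{CXY} treat general mixing input in the Wasserstein distance, again with logarithms. For Poisson input, rates without logarithms follow from the Malliavin--Stein method \cite{LPS,TY}.

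Our aim is a direct proof of the three general theorems of \cite{XY}. Apart from the basic properties of $\P$ listed below, the only result we quote is Esseen's smoothing inequality. We need no Stein equation, concentration inequality, truncation or variance dichotomy.

The main idea is as follows. The process $\P$ is a function of independent variables attached to the unit cubes of $\R^d$. Let $Z$ be a centered function of the variables in a ball, let $\E'$ integrate these variables out, and put $F:=e^{\ii tW_\la}$. Then, trivially,
\[
\E[FZ]=\E[FZ'],\qquad\text{where } Z':=\bar F\,\E'[FZ].
\]
The variable $Z'$ is again almost local, and in $L^2$ it is smaller than $Z$ by a factor of order $t$. Two such replacements give a differential inequality for the characteristic function of $W_\la$, and the rate follows.

\subsection{Notation and terminology}

We write $B_s(x)$ for the closed ball of radius $s$ about $x$, and $I_j:=j+[0,1)^d$ for $j\in\Z^d$. The letter $C$ denotes a large constant which may change from one occurrence to the next. It depends only on the exponents and constants in the hypotheses, and never on a location, a radius or a window.

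\medskip
\noindent(i) {\bf Gibbs point processes.}
Throughout, $\P=\P^{\beta\Psi}$ is admissible in the sense of \cite{XY}. That is, the potential $\Psi$ belongs to the class $\mathbf{\Psi}^*$ of \cite{SY}, and the intensity $\tau$ and inverse temperature $\beta$ lie in the subcritical region $\mathcal R^\Psi$. Put $\kappa(x,\X):=\exp(-\beta\Delta^\Psi(x,\X))$, where $\Delta^\Psi(x,\X)\ge0$ is the energy needed to add $x$ to $\X$. We use only the following properties, which come with the construction of $\P$ in \cite{SY}.

\begin{itemize}
\item[(G1)] $\P$ is stationary, $\kappa$ is translation invariant, $0\le\kappa\le1$, and the Georgii--Nguyen--Zessin (GNZ) formula holds:
\[
\E\sum_{x\in\P}f(x,\P)=\tau\int\E[f(x,\P\cup\{x\})\kappa(x,\P)]\,dx,\qquad f\ge0 .
\]
Equivalently, for a cube $K$, the law of $\P\cap K$ given $\P\setminus K=\X$ has density proportional to
\[
h_\X(\{y_1,\dots,y_n\}):=\prod_{l=1}^n\kappa(y_l,\X\cup\{y_1,\dots,y_{l-1}\})
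\]
with respect to the rate $\tau$ Poisson process on $K$. As $h_\X\le1=h_\X(\emptyset)$, the normalizing constant lies in $[e^{-\tau\Vol K},1]$.

\item[(G2)] $|\kappa(x,\X)-\kappa(x,\X')|\le Ce^{-s/C}$ if $\X$ and $\X'$ agree on $B_s(x)$ and violate no hard core constraint. This is trivial for potentials of finite range. For the pair potentials in $\mathbf{\Psi}^*$ it is the exponential localization on which the construction rests (Sections 2.1--2.3 of the preprint version of \cite{SY}).

\item[(G3)] $\P$ is obtained by a translation covariant thinning of a free birth and death process. The latter is a Poisson process of points of $\R^d$ carrying birth times, lifetimes and auxiliary marks. Its points alive at time $0$ form a rate $\tau$ Poisson process $\Pi$, and $\P$ consists of the accepted points of $\Pi$. Whether one point is an ancestor of another depends only on these two points. Whether a point is accepted depends only on that point and its accepted ancestors. The clan $A_B$ of a ball $B$ consists of $\Pi\cap B$, the ancestors of these points, their ancestors, and so on. It is a.s.\ finite, and by (3.6) of \cite{SY},
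\begin{equation}\label{clan}
\PP[\diam A_B\ge s+\diam B]\le C(1+\Vol B)e^{-s/C},\qquad s>0.
\end{equation}
\end{itemize}
Let $\omega_j$ be the part of the free process with spatial location in $I_j$. The $\omega_j$ are independent and they determine $\P$.

\medskip
\noindent(ii) {\bf Scores and windows.}
A score is a real measurable function with the convention $\xi(x,\X)=\xi(x,\X\cup\{x\})$. It is translation invariant if $\xi(x+y,\X+y)=\xi(x,\X)$ for all $y$. In Theorems \ref{T1} and \ref{T2} the \emph{windows} are the cubes $Q_\la$ and $Q_\infty:=\R^d$. In Theorem \ref{T3} they are arbitrary Borel sets $\tilde S_\la$ of finite volume. For a window $S$ put
\[
\mu_S(D):=\sum_{x\in\P\cap S\cap D}\xi(x,\P\cap S),\qquad \mu:=\mu_{\R^d}.
\]
Thus $W_\la=\mu_{Q_\la}(Q_\la)$. We also put $\tilde W_\la:=\mu_{\tilde S_\la}(\tilde S_\la)$.

\medskip
\noindent(iii) {\bf Moments and stabilization.}
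The $q$-moment condition is
\begin{equation}\label{mom}
\sup_S\sup_{x\in S}\|\xi(x,\P\cap S)\|_q<\infty,
\end{equation}
where $S$ runs over the windows. A radius of stabilization is a number $R=R(x,\X)$ such that $\xi(x,\X')=\xi(x,\X)$ whenever $\X'$ agrees with $\X$ on $B_R(x)$. Exponential stabilization is the Palm probability bound
\begin{equation}\label{stab}
\sup_S\sup_{x\in S}\PP[R(x,\P\cap S)>s\mid x\in\P]\le Ce^{-s/C},\qquad s>0.
\end{equation}
It suffices to have these bounds for the windows with $\la$ large.

\medskip
\noindent(iv) {\bf Non-degeneracy.}
Say that $\xi$ is non-degenerate if there are $r,b_0>0$ such that
\begin{equation}\label{nd}
\E\Var[\mu(Q_t)\mid\P\setminus Q_r]\ge b_0\qquad\text{for all }t\ge r.
\end{equation}

\medskip
\noindent(v) {\bf The limiting variance.}
Put $c^\xi(x):=\E[\xi(x,\P)\kappa(x,\P)]$ and
\begin{align*}
c^\xi(x,y)&:=c^\xi(x)c^\xi(y)-\E\big[\xi(x,\P\cup\{y\})\,\xi(y,\P\cup\{x\})\,\kappa(x,\P)\,\kappa(y,\P\cup\{x\})\big],\\
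\sigma^2(\xi,\tau)&:=c^{\xi^2}(\0)-\tau\int_{\R^d}c^\xi(\0,y)\,dy .
\end{align*}
Absolute convergence of the integral is shown in the proof of Theorem \ref{T1}.

\subsection{Main results}

The first theorem is Theorem 1.1 of \cite{XY}.

\begin{theo}\label{T1}
Let $\xi$ be translation invariant and satisfy \eqref{stab}, and \eqref{mom} for some $q>2$. Then
\begin{equation}\label{varlim}
\lim_{\la\to\infty}\la^{-1}\Var W_\la=\tau\sigma^2(\xi,\tau)\in[0,\infty).
\end{equation}
If \eqref{nd} also holds, then $\sigma^2(\xi,\tau)>0$.
\end{theo}

Let $d_K(X,Y):=\sup_u|\PP[X\le u]-\PP[Y\le u]|$. The next theorem is Theorem 1.2 of \cite{XY} without the factors $(\ln\la)^{d(p_3-1)}$ and $(\ln\la)^{2d}$ which appear there.

\begin{theo}\label{T2}
Let $\xi$ satisfy \eqref{stab}, and \eqref{mom} for some $q>2$. Let $p\in(2,q)$ and $p_3:=\min\{p,3\}$. Then
\begin{equation}\label{rate}
d_K\Big(\frac{W_\la-\E W_\la}{\sqrt{\Var W_\la}},N(0,1)\Big)\le C\la(\Var W_\la)^{-p_3/2}.
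\end{equation}
If $\xi$ is also translation invariant and satisfies \eqref{nd}, then $\la^{-1/2}(W_\la-\E W_\la)$ converges in distribution to $N(0,\tau\sigma^2(\xi,\tau))$, and for $q>3$ the distance in \eqref{rate} is $O(\la^{-1/2})$.
\end{theo}

\noindent{\bf Remarks.}
(i) (Stabilization.) In \cite{XY} the tail bound on $R$ is required for every Poisson-like process, also with one point inserted, and is taken to hold uniformly under restriction to the windows; see Sections 1.1(v) and 3(iii) there. Condition \eqref{stab} is the only case of this that we need. Uniformity in the window must be read as part of the hypothesis, since \eqref{varlim} fails without it. For example, take Poisson input and $d\ge2$. Let $\xi(x,\X)$ indicate that $\X\cup\{x\}$ has finite even cardinality and misses the cone $x+\{y:y_1>|y|/2\}$. This score stabilizes exponentially on Poisson-like processes, and $\sigma^2(\xi,\tau)=0$. But $\E W_\la\ge\la^{(d-1)/d}/C$ and $\PP[W_\la=0]\ge1/3$ for large $\la$, so $\Var W_\la\ge\la/C$.

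\smallskip
\noindent(ii) (Sources of the method.) Deriving a differential inequality for the characteristic function by repeated decoupling is the method of Tikhomirov \cite{Ti}. Measuring dependence by resampling independent inputs is standard; see Wu \cite{Wu}. For normal approximation of functions of independent inputs, see Heinrich \cite{He} and, for optimal rates when $d=1$, Jirak \cite{Ji}. What we add is the form of the decoupling step, which costs no moments and needs no cutoff in the range. Bounding a variance from below by testing against a sum of local variables is also a familiar device; compare the treatment of Gibbsian point counts in \cite{DF}.

\medskip
The last theorem contains Theorem 1.3 of \cite{XY}. There the bounds carry logarithms and the cubes must be a distance of order $\ln\la$ apart.

\begin{theo}\label{T3}
Let $\xi$ satisfy \eqref{stab}, and \eqref{mom} for some $q>2$, on the windows $\tilde S_\la$. With $p_3$ as above,
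\begin{equation}\label{rate3}
d_K\Big(\frac{\tilde W_\la-\E\tilde W_\la}{\sqrt{\Var\tilde W_\la}},N(0,1)\Big)\le C\Vol(\tilde S_\la)(\Var\tilde W_\la)^{-p_3/2}.
\end{equation}
Fix $r,b_0>0$ and suppose that $\tilde S_\la$ contains $n_\la$ disjoint cubes $K$ of volume $r$ with
\begin{equation}\label{nd3}
\E\Var[\tilde W_\la\mid(\P\cap\tilde S_\la)\setminus K]\ge b_0 .
\end{equation}
Then $\Var\tilde W_\la\ge n_\la/C$, and for $q>3$ the distance in \eqref{rate3} is $O(\Vol(\tilde S_\la)\,n_\la^{-3/2})$.
\end{theo}

\section{Applications}

Any score satisfying the hypotheses of \cite{XY} satisfies ours. Section 2 of that paper considers clique counts, Euclidean graphs, insurance models, maximal points and birth-growth models, and we do not repeat the verifications given there. Wherever Theorem 1.2 of \cite{XY} gives the rate $(\ln\la)^{2d}\la^{-1/2}$, Theorem \ref{T2} gives $\la^{-1/2}$.

This order cannot be improved. Take $\xi\equiv1$, so that $W_\la$ counts points. Given $\P\setminus Q_r$, the cube $Q_r$ is always empty with positive probability, and it is not a.s.\ empty. Hence \eqref{nd} holds and $\Var W_\la$ is of order $\la$. The distribution function of the standardized count is then constant on intervals of length of order $\la^{-1/2}$, so its distance from the normal is at least $\la^{-1/2}/C$.

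\section{Auxiliary results}

In this section $(\omega_j)_{j\in\Z^d}$ is any independent family, and all random variables are functions of it. For real $k\ge0$, let $\E_{j,k}$ be conditional expectation given the coordinates $\{\omega_i:|i-j|<k\}$, and let $\E^{j,k}$ integrate these coordinates out. All these operators commute, and $\E_{j,0}=\E$.

Say that a complex random variable $Z$ is \emph{localized at $j$ with size $a$ in $L^m$} if
\[
\|Z-\E_{j,k}Z\|_m\le Cae^{-k/C}\qquad\text{for all }k\ge0 .
\]
When $m$ is not mentioned, $m=2$.

\begin{lemm}\label{Lvar}
If each $Z_j$ is localized at $j$ with size $a_j$, then $\Var\sum_jZ_j\le C\sum_ja_j^2$.
\end{lemm}

\begin{proof}
For $k=|i-j|/2$ the variables $\E_{i,k}Z_i$ and $\E_{j,k}Z_j$ are independent. Therefore $|\Cov(Z_i,Z_j)|\le Ca_ia_je^{-|i-j|/C}$. Now sum, using $2a_ia_j\le a_i^2+a_j^2$.
\end{proof}

In particular the centered series converges in $L^2$ when $\sum_ja_j^2<\infty$. In the next result the weights $v_j$ serve only to handle irregular windows. For cubes one may take $v_j\in\{0,1\}$.

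\begin{prop}\label{BE}
Let $p\in(2,3]$, $v_j\in[0,1]$ and $V:=\sum_jv_j<\infty$. Let $X_j$ be real, centered, and localized at $j$ with size $v_j^{1/m}$ in $L^m$, for both $m=2$ and $m=p$. Put $W:=\sum_jX_j$ and suppose that $\sigma^2:=\Var W>0$. Then
\[
d_K(W/\sigma,N(0,1))\le CV\sigma^{-p}.
\]
\end{prop}

\begin{proof}
\emph{Step 1. The influence of a ball.} Let $m\in\{2,p\}$, and for $k=1,2,\dots$ put $U_{j,k}:=W-\E^{j,k}W$. The operator $\E^{j,k}$ fixes $\E_{i,(|i-j|-k)_+}X_i$, so
\begin{equation}\label{infl}
\|X_i-\E^{j,k}X_i\|_m\le Cv_i^{1/m}e^{-(|i-j|-k)_+/C}.
\end{equation}
The exponential factors sum over $i$ to at most $Ck^d$. Hence $\|U_{j,k}\|_m\le Ck^d$, and Young's convolution inequality gives $\sum_j\|U_{j,k}\|_m^m\le Ck^{dm}V$. By H\"older's inequality,
\begin{equation}\label{Usum}
\sum_jv_j^{1/m}\|U_{j,k}\|_m^{m-1}\le Ck^{2d}V .
\end{equation}
We also have
\begin{equation}\label{Uloc}
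\|U_{j,k}-\E_{j,l}U_{j,k}\|_2\le Ce^{-l/C},\qquad l\ge2k .
\end{equation}
Indeed, the variable on the left is $\sum_i(1-\E_{j,l})(1-\E^{j,k})X_i$. The terms with $|i-j|\ge3l/4$ have norm at most $Ce^{-|i-j|/C}$ by \eqref{infl}. Each of the other $O(l^d)$ terms has norm at most $Ce^{-l/C}$, because $\E_{j,l}$ fixes $\E_{i,l/4}X_i$.

\medskip
\emph{Step 2. Decoupling.} Fix $t\in[0,1]$ and put $F:=e^{\ii tW}$ and $\varphi(t):=\E F$. Let $Z$ be localized at $j$ with size $a$. Write $Z-\E Z=\sum_{k\ge1}Z_k$, where $Z_k:=\E_{j,k}Z-\E_{j,k-1}Z$ satisfies $\|Z_k\|_2\le Cae^{-k/C}$. Define
\[
T_jZ:=\bar F\sum_{k\ge1}\E^{j,k}[FZ_k].
\]
Since $F\bar F=1$,
\begin{equation}\label{ident}
\E[FZ]=\varphi(t)\,\E Z+\E[F\,T_jZ].
\end{equation}
We claim that \emph{$T_jZ$ is localized at $j$ with size $ta$}.

The factor $\exp(\ii t\E^{j,k}W)$ of $F$ passes through $\E^{j,k}$ and cancels. So the $k$th term of $T_jZ$ is $G_k(U_{j,k})$, where for a real random variable $U$ we put
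\[
G_k(U):=e^{-\ii tU}\,\E^{j,k}[e^{\ii tU}Z_k].
\]
The variable $Z_k$ is centered and depends only on the coordinates which $\E^{j,k}$ integrates out. Thus $G_k(0)=0$, and $\E^{j,k}|Z_k|^2$ is the constant $\|Z_k\|_2^2$. Changing the two exponentials one at a time and using the conditional Cauchy--Schwarz inequality, we get
\[
|G_k(U)-G_k(U')|\le t\|Z_k\|_2\Big(|U-U'|+\big(\E^{j,k}|U-U'|^2\big)^{1/2}\Big),
\]
and so
\begin{equation}\label{lip}
\|G_k(U)-G_k(U')\|_2\le2t\|Z_k\|_2\|U-U'\|_2 .
\end{equation}
Now $\sum_{k\le l/2}G_k(\E_{j,l}U_{j,k})$ is a function of $\{\omega_i:|i-j|<l\}$. Apply \eqref{lip} with $U'=\E_{j,l}U_{j,k}$ for $k\le l/2$, and with $U'=0$ for $k>l/2$. By Step 1, the $L^2$ distance from this function to $T_jZ$ is at most
\[
Cta\Big(\sum_{k\le l/2}e^{-k/C}e^{-l/C}+\sum_{k>l/2}k^de^{-k/C}\Big)\le Ctae^{-l/C}.
\]
This proves the claim. Taking $U'=0$ for every $k$ also gives
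\begin{equation}\label{Tnorm}
\|T_jZ\|_2\le Cta\sum_ke^{-k/C}\|U_{j,k}\|_2 .
\end{equation}

\medskip
\emph{Step 3. A differential inequality.} Apply \eqref{ident} to $X_j$ and then to $T_jX_j$. With $Y_j:=T_jT_jX_j$ we obtain
\begin{equation}\label{deriv}
-\ii\varphi'(t)=\sum_j\E[FX_j]=\varphi(t)\sum_j(\E T_jX_j+\E Y_j)+\E\Big[F\sum_j(Y_j-\E Y_j)\Big].
\end{equation}
By the claim, $Y_j$ is localized at $j$ with size $t^2v_j^{1/2}$. By Lemma \ref{Lvar}, the last term in \eqref{deriv} is therefore at most $C\sqrt V\,t^2$ in modulus. Next, \eqref{Tnorm} with $Z=T_jX_j$ and \eqref{Usum} with $m=2$ give $\sum_j|\E Y_j|\le CVt^2$.

To evaluate $\E T_jX_j$, take $Z=X_j$ in Step 2. Let $W'$ be obtained from $W$ by resampling $\{\omega_i:|i-j|<k\}$. The $k$th term of $T_jX_j$ has mean $\E[Z_ke^{\ii t(W-W')}]$. Here $Z_k$ is centered and independent of $W'$, and $\|W-W'\|_p\le2\|U_{j,k}\|_p$. Since $|e^{\ii x}-1-\ii x|\le2|x|^{p-1}$, H\"older's inequality gives
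\[
\big|\E[Z_ke^{\ii t(W-W')}]-\ii t\,\E[Z_kW]\big|\le Ct^{p-1}v_j^{1/p}e^{-k/C}\|U_{j,k}\|_p^{p-1}.
\]
Summing over $k$ and $j$ and using \eqref{Usum}, we get $|\sum_j\E T_jX_j-\ii t\sigma^2|\le CVt^{p-1}$. Hence \eqref{deriv} yields a constant $C_1$ such that
\begin{equation}\label{ode}
|\varphi'(t)+\sigma^2t\varphi(t)|\le C_1Vt^{p-1}|\varphi(t)|+C_1\sqrt V\,t^2,\qquad0\le t\le1 .
\end{equation}

\medskip
\emph{Step 4. Smoothing.} Put $L:=V\sigma^{-p}$, $\varepsilon:=\sqrt V\sigma^{-3}$ and $\Theta:=\min\{\sigma,(2C_1L)^{-1}\}$. Lemma \ref{Lvar} gives $\sigma^2\le CV$. So if $\Theta<1$, then $L\ge1/C$ and there is nothing to prove. Assume that $\Theta\ge1$, and let $g(u):=e^{u^2/2}\varphi(u/\sigma)-1$. For $0\le u\le\Theta$ we have $C_1Lu^{p-2}\le1/2$, so \eqref{ode} gives
\[
|g'(u)|\le\tfrac u2|g(u)|+C_1Lu^{p-1}+C_1\varepsilon u^2e^{u^2/2}.
\]
Since $g(0)=0$, Gronwall's inequality yields
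\[
|\varphi(u/\sigma)-e^{-u^2/2}|\le C_1e^{-u^2/4}\int_0^u\big(Lw^{p-1}+\varepsilon w^2e^{w^2/4}\big)\,dw\le C_1Lu^pe^{-u^2/4}+2C_1\varepsilon u .
\]
Esseen's inequality \cite[Section XVI.3]{Fe} states that
\[
d_K(W/\sigma,N(0,1))\le\frac2\pi\int_0^\Theta|\varphi(u/\sigma)-e^{-u^2/2}|\,\frac{du}u+\frac{24}{\pi\sqrt{2\pi}\,\Theta}.
\]
The right side is at most $C(L+\sqrt V\sigma^{-2}+\sigma^{-1})$. Because $1\le\sigma\le C\sqrt V$, the last two terms are at most $CV\sigma^{-3}\le CL$.
\end{proof}

\section{Variance and moment bounds}

We return to the Gibbs process and assume \eqref{stab}, and \eqref{mom} for some $q>2$. For a cube $K$ of the fixed volume $r$, write $P_K:=\E[\,\cdot\mid\P\setminus K]$.

\begin{lemm}\label{Lloc}
Let $S$ be a window and let $D\subset S$ be a Borel set of finite volume $v$.
\begin{itemize}
\item[(a)] If $D\subset I_j$ and $m\in[2,q)$, then $\mu_S(D)$ is localized at $j$ with size $v^{1/m}$ in $L^m$.
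\item[(b)] $\|\mu_S(D)-P_K\mu_S(D)\|_2\le Ce^{-\dist(D,K)/C}$.
\item[(c)] If $D\subset I_j$ and $\R^d$ is one of the windows, then $\|\mu_S(D)-\mu(D)\|_2\le Ce^{-\dist(D,S^c)/C}$.
\end{itemize}
\end{lemm}

\begin{proof}
Suppose first that $D\subset I_j$. The count $N:=\card(\P\cap I_j)$ is dominated by a Poisson variable of mean $\tau$. For $m\in[2,q)$, the GNZ formula, H\"older's inequality and \eqref{mom} give
\begin{equation}\label{cellmom}
\E\Big(\sum_{x\in\P\cap D}|\xi(x,\P\cap S)|\Big)^m\le\tau\int_D\E\big[(N+1)^{m-1}|\xi(x,\P\cap S)|^m\big]\,dx\le Cv .
\end{equation}
Use this with an exponent in $(m,q)$ and apply H\"older's inequality again. If $Y'$ is a copy of $Y:=\mu_S(D)$, or of the same sum for another window, we find that
\begin{equation}\label{holder}
\PP[Y\ne Y']\le Cve^{-s/C}\quad\text{implies}\quad\E|Y-Y'|^m\le Cve^{-s/C}.
\end{equation}
Also, by \eqref{stab} and Markov's inequality,
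\begin{equation}\label{bigR}
\PP[R(x,\P\cap S)>s\text{ for some }x\in\P\cap D]\le Cve^{-s/C}.
\end{equation}

(a) Obtain $\omega'$ from $\omega$ by resampling $\{\omega_i:|i-j|\ge k\}$, and let primes denote objects built from $\omega'$. Since $\E_{j,k}Y=\E[Y'\mid\omega]$, we have $\|Y-\E_{j,k}Y\|_m\le\|Y-Y'\|_m$. By \eqref{holder} it is enough to show that
\begin{equation}\label{couple}
\PP[\text{the measures $\mu_S$ and $\mu_S'$ differ on }D]\le Cve^{-k/C}.
\end{equation}
Put $s:=k/7$. The probability is always at most $2\tau v$, so we may assume that $s\ge2\sqrt d$.

Call $x\in\Pi$ bad if the clan of $B_s(x)$ has diameter at least $4s$. The bad points form a stationary process. If $I_0$ contains one, then the clan of $B_{s+\sqrt d}(\0)$ has diameter at least $4s$. By \eqref{clan} and the Cauchy--Schwarz inequality, the intensity of bad points is thus at most $Ce^{-s/C}$.

Hence, with probability at least $1-Cve^{-s/C}$, no point of $\Pi\cap D=\Pi'\cap D$ is bad for $\omega$ or for $\omega'$, and the event in \eqref{bigR} does not occur. In that case let $x\in\Pi\cap D$. Both clans of $B_s(x)$ lie in $B_{5s}(x)$, where $\omega$ and $\omega'$ agree. So the two clans coincide, generation by generation, and $\P$ and $\P'$ agree on $B_s(x)$. Therefore $x$ belongs to both processes or to neither, and if it belongs to both, its two scores are equal. This proves \eqref{couple}.

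(b) Obtain $Y'$ from $Y$ by resampling $\P\cap K$ from its conditional law given $\P\setminus K$. Then $P_KY=\E[Y'\mid\P]$. If $s:=\dist(D,K)/2>0$, then $Y=Y'$ off the event in \eqref{bigR}. So \eqref{holder} gives (b) for $D\subset I_j$, the case $s=0$ being covered by \eqref{cellmom}. For general $D$, sum the bounds for the sets $D\cap I_j$.

(c) Argue in the same way with $Y':=\mu(D)$ and $s:=\dist(D,S^c)/2$.
\end{proof}

\begin{lemm}\label{Llow}
Let $W:=\mu_S(D)$ with $S$ and $D$ as above. Let $K_1,\dots,K_n$ be disjoint cubes of volume $r$ such that $\E\Var[W\mid\P\setminus K_i]\ge b$ for each $i$. Then $\Var W\ge b^2n/C$.
\end{lemm}

\begin{proof}
Put $P_i:=P_{K_i}$ and $H_i:=W-P_iW$. Then $\Cov(W,H_i)=\E H_i^2\ge b$, and $\|H_i\|_2\le C$ by Lemma \ref{Lloc}(b). We show that
\begin{equation}\label{Hcov}
|\E H_iH_l|\le Ce^{-\dist(K_i,K_l)/C}.
\end{equation}
This gives $\Var\sum_iH_i\le Cn$, and the lemma follows from
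\[
bn\le\Cov\Big(W,\sum_iH_i\Big)\le\sqrt{Cn\Var W}.
\]

It suffices to prove \eqref{Hcov} for $H_1$ and $H_2$ with $s:=\dist(K_1,K_2)\ge1$. Let $D_1$ be the part of $D$ within distance $s/2$ of $K_1$, and put $A:=P_2\mu_S(D_1)$. By \eqref{cellmom}, $\|A\|_2\le Cs^d$. Apply Lemma \ref{Lloc}(b) to the pairs $(D\setminus D_1,K_1)$ and $(D_1,K_2)$ to get
\[
\|H_1-(A-P_1A)\|_2\le Ce^{-s/C}.
\]
Let $P_{12}:=\E[\,\cdot\mid\P\setminus(K_1\cup K_2)]$. The variable $A-P_{12}A$ is a function of $\P\setminus K_2$, so it is orthogonal to $H_2$. Thus \eqref{Hcov} follows once we know that
\begin{equation}\label{markov}
\|P_1A-P_{12}A\|_2\le Ce^{-s/C}\|A\|_2 .
\end{equation}

When $s$ exceeds the range of the potential, the left side is zero by (G1). In general, let $\X$ and $\X'$ be configurations outside $K_1$ which differ only in $K_2$. Comparing factors one at a time, (G2) gives $|h_\X(\Y)-h_{\X'}(\Y)|\le C\card(\Y)e^{-s/C}$ for $\Y\subset K_1$. (Once one of the two partial products vanishes, their difference cannot grow.) The normalizing constants are at least $e^{-\tau r}$, so the two conditional laws on $K_1$ are within $Ce^{-s/C}$ in total variation.

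Let $\nu_1$ and $\nu_{12}$ be the conditional laws of $\P\cap K_1$ given $\P\setminus K_1$ and given $\P\setminus(K_1\cup K_2)$. The second is an average of the first over the configuration in $K_2$, so $\|\nu_1-\nu_{12}\|_{TV}\le Ce^{-s/C}$. Since $A$ does not depend on $\P\cap K_2$, the Cauchy--Schwarz inequality gives
\[
|P_1A-P_{12}A|^2=\Big|\int A\,d(\nu_1-\nu_{12})\Big|^2\le Ce^{-s/C}\big(P_1[A^2]+P_{12}[A^2]\big).
\]
Taking expectations proves \eqref{markov}.
\end{proof}

\section{Proofs of Theorems \ref{T1}--\ref{T3}}

\begin{proof}[Proof of Theorem \ref{T1}]
We first check that $c^\xi(\0,\cdot)$ is integrable. By the GNZ formula, the signed measure $\E[\mu\otimes\mu]-\E\mu\otimes\E\mu$ has density $-\tau^2c^\xi(x,y)$ off the diagonal. By \eqref{cellmom} this density is locally integrable. For $j\ne0$, obtain $\mu'$ and $\mu''$ from $\mu$ by independent resamplings of $\{\omega_i:|i|\ge|j|/2\}$ and of $\{\omega_i:|i-j|\ge|j|/2\}$. Then $\mu'$ and $\mu''$ are independent copies of $\mu$, so
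\[
\tau^2\int_{I_0}\int_{I_j}|c^\xi(x,y)|\,dy\,dx\le\E\,|\mu\otimes\mu-\mu'\otimes\mu''|(I_0\times I_j).
\]
The total variation on the right is bounded in $L^{m/2}$ for $m\in(2,q)$, by \eqref{cellmom}. By \eqref{couple} it vanishes off an event of probability at most $Ce^{-|j|/C}$. Hence its mean is at most $Ce^{-|j|/C}$. Summing over $j$ and using translation invariance, we get $\int|c^\xi(\0,y)|\,dy<\infty$. The GNZ formula and dominated convergence now give
\[
\frac{\Var\mu(Q_\la)}\la=\tau c^{\xi^2}(\0)-\tau^2\int c^\xi(\0,y)\frac{\Vol(Q_\la\cap(Q_\la-y))}\la\,dy\longrightarrow\tau\sigma^2(\xi,\tau).
\]

Next we compare $W_\la$ with $\mu(Q_\la)$. For each nonempty $D_j:=I_j\cap Q_\la$ put $Z_j:=\mu_{Q_\la}(D_j)-\mu(D_j)$. The geometric mean of the bounds in Lemma \ref{Lloc}(a) and (c) shows that $Z_j$ is localized at $j$ with size $e^{-\dist(D_j,Q_\la^c)/C}$. By Lemma \ref{Lvar},
\[
\Var(W_\la-\mu(Q_\la))=O(\la^{(d-1)/d}),
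\]
and \eqref{varlim} follows.

Finally assume \eqref{nd}. Let $t\ge r$, let $z$ be such that $Q_t+z\subset Q_\la$, and put $K:=Q_r+z$. Stationarity, \eqref{nd} and Lemma \ref{Lloc}(b) with $D=Q_\la\setminus(Q_t+z)$ give
\[
\|\mu(Q_\la)-P_K\mu(Q_\la)\|_2\ge\sqrt{b_0}-Ce^{-(t^{1/d}-r^{1/d})/C}.
\]
Fix $t$ so large that the right side is at least $\sqrt{b_0}/2$. For large $\la$ there are at least $\la/C$ disjoint cubes $K$ of this kind. Lemma \ref{Llow} gives $\Var\mu(Q_\la)\ge\la/C$, so $\sigma^2(\xi,\tau)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $S=Q_\la$. By Lemma \ref{Lloc}(a), the variables $X_j:=\mu_S(I_j)-\E\mu_S(I_j)$ satisfy the hypotheses of Proposition \ref{BE} with exponent $p_3$ and weights $v_j:=\Vol(S\cap I_j)$. Since $V=\la$, this proves \eqref{rate}. Under the further hypotheses, Theorem \ref{T1} gives $\la^{-1}\Var W_\la\to\tau\sigma^2(\xi,\tau)>0$. So the distance in \eqref{rate} is $O(\la^{1-p_3/2})$, which gives the central limit theorem. For $q>3$ take $p=3$.
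\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
The preceding argument with $S=\tilde S_\la$ proves \eqref{rate3}. Let $K$ satisfy \eqref{nd3}, and let $W^0$ be the value of $\tilde W_\la$ after the points in $K$ are deleted. By (G1), given $\P\setminus K$ we have $\tilde W_\la=W^0$ with probability at least $e^{-\tau r}$. Hence
\[
(W^0-P_K\tilde W_\la)^2\le e^{\tau r}\Var[\tilde W_\la\mid\P\setminus K].
\]
As $W^0$ is a function of $(\P\cap\tilde S_\la)\setminus K$, we obtain
\[
b_0\le\E(\tilde W_\la-W^0)^2\le(1+e^{\tau r})\,\E\Var[\tilde W_\la\mid\P\setminus K].
\]
Lemma \ref{Llow} now gives $\Var\tilde W_\la\ge n_\la/C$. The last assertion follows from \eqref{rate3} with $p=3$.
\end{proof}

\end{document}
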